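\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Decay for defocusing NLS]
{A one-dimensional proof of the decay of solutions to defocusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Visciglia: every $H^1(\R^d)$ solution of
$$i\partial_t u=\Delta u-u|u|^\alpha$$
with an energy-subcritical power $\alpha>0$ tends to zero in $L^r(\R^d)$ as
$t\to\pm\infty$, for $2<r<\frac{2d}{d-2}$ ($2<r<\infty$ if $d=1,2$, and also
$r=\infty$ if $d=1$). We show that the $L^2$ norm of $u(t)$ on the hyperplanes
$\{x_1=s\}$ tends to zero uniformly in $s$. This stronger statement follows, in
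all dimensions at once, from a monotonicity formula with a multiplier that
depends on one space variable. The formula is proved in full, and only the
standard Cauchy theory is quoted.
\end{abstract}

\maketitle

\noindent The subject of this note is the large time behaviour of the solution of
\begin{equation}\label{NLS}
i\partial_t u=\Delta u-u|u|^\alpha \ \hbox{ on } \R\times\R^d,
\qquad u(0)=\varphi\in H^1(\R^d),
\end{equation}
in the whole energy-subcritical range
\begin{equation}\label{alpha}
0<\alpha<\frac 4{d-2}\ \hbox{ if } d\geq 3,\qquad
0<\alpha<\infty\ \hbox{ if } d=1,2.
\end{equation}
Problem \eqref{NLS} has exactly one solution $u\in{\mathcal C}(\R;H^1(\R^d))$,
and this solution conserves mass and energy (see \cite{GV0,Kato,Cazenave}).
In particular, for all $t$,
\begin{equation}\label{bound}
\|u(t)\|_{H^1}^2\leq A^2,\qquad\hbox{where}\quad
A^2:=\|\varphi\|_{L^2}^2+\|\nabla\varphi\|_{L^2}^2
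+\frac2{\alpha+2}\|\varphi\|_{L^{\alpha+2}}^{\alpha+2}.
\end{equation}
Our aim is a simpler proof of the following result of Visciglia \cite{V}.

\begin{thm}\label{main}
Let $\alpha$ satisfy \eqref{alpha} and let $u\in{\mathcal C}(\R;H^1(\R^d))$
solve \eqref{NLS}. If $d\geq3$ and $2<r<\frac{2d}{d-2}$, or if $d=1,2$ and
$2<r<\infty$, then
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|u(t)\|_{L^r(\R^d)}=0.
\end{equation}
If $d=1$, then \eqref{decay} holds for $r=\infty$ as well.
\end{thm}

\begin{remark}
The idea is to treat the $L^\infty$ statement as the main one, and to prove it
in every dimension by viewing $u(t)$ as a function of one real variable with
values in $L^2(\R^{d-1})$. Thus we write $x=(s,y)\in\R\times\R^{d-1}$ and show
that
\begin{equation}\label{slice}
\lim_{t\to\pm\infty}\ \sup_{s\in\R}\int_{\R^{d-1}}|u(t,s,y)|^2\,dy=0.
\end{equation}
When $d=1$, here and below, the variable $y$ and the integration in $y$ are
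absent. The limit \eqref{decay} follows from \eqref{slice} by the H\"older and
Sobolev inequalities.
\end{remark}

\begin{remark}
For $\alpha>\frac4d$ the decay goes back to Ginibre and Velo \cite{GV}
($d\geq3$) and Nakanishi \cite{N} ($d=1,2$). The proof in \cite{V} argues by
contradiction. It extracts a weak limit of translates of $u$, controls it by a
stability lemma based on Strichartz estimates, and then invokes the interaction
Morawetz estimates of \cite{CKSTT,CGT,PV}, with a different estimate for each of
$d=1$, $d=2$, $d=3$ and $d\geq4$.

The simplest earlier argument known to us is that of Tzvetkov and Visciglia
\cite[Proposition 1.6]{TV}, written for $\R^d\times{\mathbb T}$; see also
Cassano and Tarulli \cite{CT}. It is uniform in $d$. It uses a virial identity
in two sets of space variables with the weight $\langle x-x'\rangle$, whose
Hessian and bi-Laplacian terms have to be regrouped into squares. It then uses a
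Gagliardo--Nirenberg inequality localized on cubes, and follows the localized
mass near a sequence of concentration points to reach a contradiction.

In the proof below, the positivity in the Morawetz estimate is a single
Cauchy--Schwarz inequality. There are no cubes, cut-off functions or
concentration points, and the quantity that the estimate controls is itself a
norm which tends to zero.
\end{remark}

\begin{remark}
The monotonicity formula \eqref{identity} is not new. It is a form of the
directional virial identity of Planchon and Vega \cite[Theorems 2.1 and 2.2]{PV}.
Estimates for marginals of $|u|^2$, and the mixed-norm bounds they imply when
there are at most three unconfined variables, also appear in
\cite[Proposition 1.9]{ACD} and \cite[Remark 1.9]{TV}. We derive the formula by
using a primitive of the density as multiplier, which is the usual device behind
one-dimensional div--curl lemmas such as \cite[Lemma 4.1]{HTZ}. The passage from
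integrability in time to a limit is Barb\u alat's lemma \cite{B}; it plays the
role of the local mass argument of \cite{TV}. Our contribution is the
observation that these tools yield \eqref{slice}, and that one direction
therefore suffices for Theorem \ref{main} in any dimension.
\end{remark}

\noindent We fix some notation. For $v\in H^1(\R^d)$ let
$$\rho_v(s)=\int_{\R^{d-1}}|v(s,y)|^2\,dy,\qquad
N(v)=\|v\|_{L^\infty_sL^2_y}=\|\rho_v\|_{L^\infty(\R)}^{1/2}.$$
A prime denotes the $s$-derivative of a function that does not depend on $y$.
By Fubini's theorem, $\rho_v\in W^{1,1}(\R)$ and
$\rho_v'=2\Re\int\bar v\,\partial_sv\,dy$. Hence
$|\rho_v'(s)|\leq2N(v)\|\partial_sv(s,\cdot)\|_{L^2_y}$, so that
$\rho_v'\in L^2(\R)$. Apply the inequality $2\|g\|_{L^\infty}\leq\|g'\|_{L^1}$,
valid on $W^{1,1}(\R)$, to $g=\rho_v$ and to $g=\rho_v^{3/2}$. By
Cauchy--Schwarz we obtain
\begin{equation}\label{oneD}
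N(v)^2\leq\|v\|_{L^2}\|\partial_sv\|_{L^2},\qquad
N(v)^3\leq\|v\|_{L^2}\|\rho_v'\|_{L^2(\R)}.
\end{equation}

\noindent We also recall two facts from the Cauchy theory under \eqref{alpha}
(see \cite{Kato} and \cite[\S\S4.4, 5.3, 6.1]{Cazenave}). They serve only to
justify integrations by parts.
\begin{itemize}
\item[(a)] If $\varphi\in H^2(\R^d)$, then
$u\in{\mathcal C}(\R;H^2)\cap{\mathcal C}^1(\R;L^2)$.
\item[(b)] If $\varphi_n\to\varphi$ in $H^1(\R^d)$, then the corresponding
solutions converge to $u$ in ${\mathcal C}([-T,T];H^1)$ for every $T>0$.
\end{itemize}

\section{Proof of Theorem \ref{main}}

The sign of the nonlinearity enters through \eqref{bound} and the next lemma.

\begin{lem}\label{mor}
The solution of \eqref{NLS} satisfies
$\displaystyle\int_\R N(u(t))^6\,dt\leq4A^6$.
\end{lem}

\noindent{\bf Proof.}
The norm $N$ is continuous on $H^1$ by \eqref{oneD}, and $A$ depends
continuously on $\varphi\in H^1$. By (b) and density we may therefore assume
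that $\varphi\in H^2$, so that (a) applies. Set $\rho=\rho_{u(t)}$ and
$$m(t,s)=\int_{-\infty}^s\rho(t,\sigma)\,d\sigma,\qquad
j(t,s)=\Im\int_{\R^{d-1}}\bar u\,\partial_su\,dy.$$
Thus $m$ is the mass to the left of a hyperplane, and $m'=\rho$. Integrating
$\partial_t|u|^2=2\operatorname{div}\Im(\bar u\nabla u)$ over that half-space
gives $\partial_tm=2j$. Consider
$$I(t)=\Im\int_{\R^d}m\,\bar u\,\partial_su\,dx,$$
which satisfies $|I|\leq A^4$ by \eqref{bound}. Since
$m\in{\mathcal C}^1(\R;L^\infty)\cap{\mathcal C}(\R;W^{1,\infty})$, both $u$ and
$mu$ belong to ${\mathcal C}^1(\R;L^2)\cap{\mathcal C}(\R;H^1)$. So $I$ is of
class ${\mathcal C}^1$, and
\begin{align*}
\frac{dI}{dt}
&=\Im\int\big(\partial_t(m\bar u)\,\partial_su
-\partial_s(m\bar u)\,\partial_tu\big)\,dx\\
&=2\int j^2\,ds
+\Re\int\big(\Delta\bar u-|u|^\alpha\bar u\big)
\big(2m\,\partial_su+\rho u\big)\,dx,
\end{align*}
where we used $\partial_t\bar u=i(\Delta\bar u-|u|^\alpha\bar u)$. We integrate
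by parts in the last integral:
\begin{align*}
\Re\int\Delta\bar u\;2m\,\partial_su\,dx
&=-2\int\rho|\partial_su|^2\,dx+\int\rho|\nabla u|^2\,dx,\\
\Re\int\Delta\bar u\;\rho u\,dx
&=-\frac12\int(\rho')^2\,ds-\int\rho|\nabla u|^2\,dx,\\
-\Re\int|u|^\alpha\bar u\,\big(2m\,\partial_su+\rho u\big)\,dx
&=\Big(\frac2{\alpha+2}-1\Big)\int\rho|u|^{\alpha+2}\,dx.
\end{align*}
These steps are legitimate because $m\,\partial_su$ and $\rho u$ lie in $H^1$,
while $|\nabla u|^2$ and $|u|^{\alpha+2}$ lie in $W^{1,1}$. (Note that
$\|\rho'u\|_{L^2}\leq N(u)\|\rho'\|_{L^2(\R)}$, and that $|u|^{\alpha+1}\in L^2$
by (a) and the equation.) Adding the three lines, we find
\begin{equation}\label{identity}
-\frac{dI}{dt}=\frac12\int(\rho')^2\,ds
+2\int\Big(\rho\int|\partial_su|^2\,dy-j^2\Big)ds
+\frac\alpha{\alpha+2}\int\rho|u|^{\alpha+2}\,dx.
\end{equation}
The third term is nonnegative, and so is the second, by the Cauchy--Schwarz
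inequality in $y$. Hence \eqref{oneD} gives
$$N(u(t))^6\leq A^2\int(\rho')^2\,ds\leq-2A^2\,\frac{dI}{dt}.$$
Integrating in $t$ and using $|I|\leq A^4$ proves the lemma.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Constants denoted by $C$ or $K$ depend only on $d$, $\alpha$ and $A$.

\medskip

{\em First step: decay on hyperplanes}

\medskip

\noindent We have $H^1\subset L^{\alpha+2}$ and, by duality,
$L^{\frac{\alpha+2}{\alpha+1}}\subset H^{-1}$. So the equation and \eqref{bound}
give $\|\partial_tu\|_{H^{-1}}\leq C$. For $w=u(t)-u(\tau)$ it follows from
\eqref{oneD} that
$$N(w)^4\leq\|w\|_{L^2}^2\|w\|_{H^1}^2\leq\|w\|_{H^{-1}}\|w\|_{H^1}^3
\leq C|t-\tau|.$$
Since $N$ is a norm, the function $f(t)=N(u(t))$ satisfies
$|f(t)-f(\tau)|\leq K|t-\tau|^{1/4}$ for some $K>0$. Therefore
$f(\tau)\geq f(t)/2$ whenever $|\tau-t|\leq(f(t)/2K)^4$. Integrating $f^6$ over
the half of this interval that points away from the origin, we get
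$$f(t)^{10}\leq2^{10}K^4\int_{|\tau|\geq|t|}f(\tau)^6\,d\tau.$$
By Lemma \ref{mor} the right-hand side tends to zero as $t\to\pm\infty$. This
proves \eqref{slice}, which for $d=1$ is the asserted decay in $L^\infty(\R)$.

\medskip

{\em Second step: decay in $L^r$}

\medskip

\noindent Let $q=2+\frac2d$. Every $v\in H^1(\R^d)$ satisfies
\begin{equation}\label{holder}
\|v\|_{L^q}^q\leq C\,N(v)^{2/d}\,\|v\|_{H^1}^2.
\end{equation}
This is obvious for $d=1$. For $d\geq2$, H\"older's inequality and the Sobolev
embedding $H^1(\R^{d-1})\subset L^{\frac{2d}{d-1}}(\R^{d-1})$ give, for almost
every $s$,
$$\int|v(s,y)|^q\,dy\leq\rho_v(s)^{1/d}\,
\|v(s,\cdot)\|^2_{L_y^{2d/(d-1)}}
\leq C\,N(v)^{2/d}\,\|v(s,\cdot)\|_{H^1_y}^2,$$
and \eqref{holder} follows by integrating in $s$.

By \eqref{holder}, \eqref{bound} and the first step, $\|u(t)\|_{L^q}\to0$ as
$t\to\pm\infty$. Given $r$ as in the theorem, choose a finite $p>r$ with
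$H^1(\R^d)\subset L^p(\R^d)$. Then $u(t)$ is bounded in $L^2\cap L^p$.
Interpolating $L^q$ with $L^2$ if $r<q$, and with $L^p$ if $r>q$, we obtain
\eqref{decay}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ACD} P. Antonelli, R. Carles, J. Drumond Silva,
{\em Scattering for nonlinear Schr\"odinger equation under partial harmonic
confinement}, Comm. Math. Phys. 334 (2015), 367--396; arXiv:1310.1352.

\bibitem{B} I. Barb\u alat,
{\em Syst\`emes d'\'equations diff\'erentielles d'oscillations non lin\'eaires},
Rev. Math. Pures Appl. 4 (1959), 267--270.

\bibitem{CT} B. Cassano, M. Tarulli,
{\em $H^1$-scattering for systems of $N$-defocusing weakly coupled NLS equations
in low space dimensions}, J. Math. Anal. Appl. 430 (2015), 528--548;
arXiv:1409.8416.

\bibitem{Cazenave} T. Cazenave,
{\em Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics
10, Amer. Math. Soc., 2003.

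\bibitem{CGT} J. Colliander, M. Grillakis, N. Tzirakis,
{\em Tensor products and correlation estimates with applications to nonlinear
Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao,
{\em Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{GV0} J. Ginibre, G. Velo,
{\em The global Cauchy problem for the non linear Schr\"odinger equation
revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 309--327.

\bibitem{GV} J. Ginibre, G. Velo,
{\em Scattering theory in the energy space for a class of nonlinear
Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985), 363--401.

\bibitem{HTZ} X. Hu, L. Tu, Y. Zhou,
{\em Physical space proof of bilinear estimates and applications to nonlinear
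dispersive equations (II)}, arXiv:2507.01317.

\bibitem{Kato} T. Kato,
{\em On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. 46 (1987), 113--129.

\bibitem{N} K. Nakanishi,
{\em Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations
in spatial dimensions $1$ and $2$}, J. Funct. Anal. 169 (1999), 201--225.

\bibitem{PV} F. Planchon, L. Vega,
{\em Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm.
Sup\'er. 42 (2009), 261--290; arXiv:0712.4076.

\bibitem{TV} N. Tzvetkov, N. Visciglia,
{\em Well-posedness and scattering for NLS on $\R^d\times{\mathbb T}$ in the
energy space}, Rev. Mat. Iberoam. 32 (2016), 1163--1188; arXiv:1409.3938.

\bibitem{V} N. Visciglia,
{\em On the decay of solutions to a class of defocusing NLS}, Math. Res. Lett.
16 (2009), 919--926; arXiv:0811.1849.

\end{thebibliography}

\end{document}
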